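\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\aut}[1]{\operatorname{Aut}(#1)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}

\title[Semicontinuity without scaling]{Normal translations and the
Semicontinuity of \\ the Automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Shave a sliver from one edge of a square tile, and its quarter-turn symmetry
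is gone. An oblong tile, however, stays oblong unless a substantial piece is
cut off. Results which say that small perturbations cannot create symmetry
are called semicontinuity theorems. Ebin \cite{Ebin} proved one for the
isometries of compact Riemannian manifolds, and Greene and Krantz proved one
for the automorphisms of strongly pseudoconvex domains (\cite{GK1982},
\cite{GK1985}; see also \cite{GKKS}). Greene and Kim \cite{Greene-Kim} then
treated domains of finite type in $\CC^2$. This paper gives an elementary
proof of their theorem. We first fix the terms.

For a bounded domain $\Omega\subset\CC^n$, let $\aut\Omega$ be its group of
biholomorphic self-maps, with the compact-open topology. By the classical
theorems of H.~Cartan (cf.\ \cite{Narasimhan}), this is a Lie group acting
smoothly and properly on $\Omega$, and an automorphism is determined by its
value and its differential at one point. If $\Omega$ has a smooth defining
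function $r$, the {\it D'Angelo type} \cite{DAngelo} of a point
$q\in\partial\Omega$ is
$$
\Delta(q)=\sup_\gamma \frac{\ord (r\circ\gamma)}{\ord(\gamma-q)},
$$
where $\gamma\colon(\CC,0)\to(\CC^n,q)$ runs over the nonconstant holomorphic
germs and $\ord$ is the order of vanishing at $0$. The boundary is of
{\it finite type} if $\Delta(q)<\infty$ for all $q$.

\begin{definition}
Bounded domains $\Omega_j$ {\it converge to $\Omega_0$ in the
$\cC^\infty$-topology} if there are diffeomorphisms
$F_j\colon\overline{\Omega}_0\to\overline{\Omega}_j$ such that
$\|F_j-\id\|_{\cC^k(\overline\Omega_0)}\to0$ for each $k$.
\end{definition}

\begin{theorem}[Greene--Kim, \cite{Greene-Kim}]\label{main}
Suppose that bounded pseudoconvex domains $\Omega_j\subset\CC^2$ converge in
the $\cC^\infty$-topology to a bounded pseudoconvex domain $\Omega_0$ with
$\cC^\infty$ boundary of finite type. If $\aut{\Omega_0}$ is compact, then
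for all sufficiently large $j$ there is an injective Lie group homomorphism
$\aut{\Omega_j}\to\aut{\Omega_0}$.
\end{theorem}

The proof in \cite{Greene-Kim}, the only one we know of, has two steps. The
first keeps the orbits of $\aut{\Omega_j}$ away from the boundary. It uses
D'Angelo's stability theorem for the type and Berteloot's convergence theorem
for the scaling method \cite{Berteloot} to show that $\Omega_0$ would
otherwise be biholomorphic to a model $\{\re z>H(w)\}$. Such a model admits
the translations $(z,w)\mapsto(z+it,w)$, so its group is noncompact. The
second step builds invariant subdomains and metrics, doubles them, and applies
Ebin's theorem and a theorem on neighboring subgroups of Lie groups.

We keep the two steps but use none of these four theorems. The main point is
that the translations can be had without the model. If automorphisms
$\varphi_j$ push a point to the boundary, and $\nu_j$ is the inward normal at
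its image, we consider
$$
z\longmapsto\varphi_j^{-1}\big(\varphi_j(z)+it\nu_j\big).
$$
Unlike scaled maps, these maps are uniformly bounded, so their convergence is
just Montel's theorem. One has only to check that they are defined for long
enough, and for this rough estimates with non-sharp exponents suffice. The
second step is done by averaging over the groups themselves. Besides Cartan's
theorems, the proof quotes only textbook facts on holomorphic and subharmonic
functions and on compact Lie groups.

Several ingredients have precedents. The translations of a model were already
exploited by Bedford and Pinchuk \cite{BP}. Lemma \ref{DF} is the construction
of Diederich and Forn\ae ss \cite{DF} (cf.\ \cite{Range}), and Lemma
\ref{limits} is a standard argument going back to Cartan. Lemmas \ref{depth}
and \ref{small} are close to estimates proved for a fixed domain by Edigarian
\cite[Section 3]{Edigarian} in his work on Kobayashi completeness. The passage
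from a mean value inequality to Taylor coefficients, and from these to a power
bound on derivatives, appears there. Lemma \ref{almost} is due to Grove,
Karcher and Ruh \cite{GKR} (cf.\ \cite{Kazhdan} for the iteration), and Harvey
\cite{Harvey} uses a similar strategy for the semicontinuity of isometry
groups. All of these lemmas are proved below.

Greene and Kim note that it is the convergence of scaling which confines their
theorem to $\CC^2$. Since we do not scale, a short supplement gives the
theorem in every dimension. This extension, which appears to be new, is the
subject of the last section.

\section{Stably-interior points by translation, and \\ the proof of the
semicontinuity theorem}

Let $\Omega_j$ and $\Omega_0$ satisfy the hypotheses of Theorem \ref{main},
and put $G_j=\aut{\Omega_j}$. We write $n$ for the dimension, because the
equality $n=2$ is used in one paragraph only. Statements involving $j$ are
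meant for large $j$, and the constants in $\lesssim$ and $O(\cdot)$ do not
depend on $j$. Convergence of holomorphic maps means uniform convergence on
compact subsets of $\Omega_0$.

Choose a smooth defining function $r_0$ for $\Omega_0$ on $\CC^n$, equal to
$1$ outside a ball. Extend the $F_j$ to diffeomorphisms of $\CC^n$ that still
tend to $\id$ in each $\cC^k$ norm, and set $r_j=r_0\circ F_j^{-1}$. Then
$$
\Omega_j=\{r_j<0\},\qquad \|r_j-r_0\|_{\cC^k(\CC^n)}\to0
\quad\text{for each }k.
$$
In particular, each compact subset of $\Omega_0$ lies in $\Omega_j$ for large
$j$, and for each $c>0$ the sets $\{r_j\le-c\}$ eventually lie in one compact
subset of $\Omega_0$. The following is an equivalent form of the definition
in \cite{Greene-Kim}.

\begin{definition}
A point $p\in\Omega_0$ is {\it stably-interior} if some compact subset of
$\Omega_0$ contains the orbits $G_j\,p$ for all large $j$.
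\end{definition}

\begin{theorem}\label{stable}
Every point of $\Omega_0$ is stably-interior.
\end{theorem}

We begin with two standard facts, in the uniform versions that we need.

\begin{lemma}\label{DF}
There are $A,\eta>0$ such that $u_j=-|r_j|^\eta e^{-\eta A|z|^2}$ is
plurisubharmonic on $\Omega_j$ for all large $j$.
\end{lemma}

\begin{proof}
Let $z\in\Omega_j$, let $v$ be a unit vector, and put
$x=|\partial r_j(z)v|/|r_j(z)|$. The point $z$ is within $O(|r_j(z)|)$ of a
boundary point, and $v$ is within $O((1+x)|r_j(z)|)$ of a complex tangent
vector at that point. Writing $\cL$ for the Levi form at $z$ in the direction
$v$, we get $\cL r_j\ge-C(1+x)|r_j(z)|$ from pseudoconvexity. Hence, for a
large fixed $A$, the function $\lambda=-\log|r_j|+A|z|^2$ satisfies
$$
\cL\lambda\ \ge\ x^2-C(1+x)+A\ \ge\ \tfrac12(1+x^2)\ \gtrsim\
|\partial\lambda(z)v|^2 .
$$
Since $u_j=-e^{-\eta\lambda}$, we have
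$\cL u_j=\eta e^{-\eta\lambda}\big(\cL\lambda-\eta|\partial\lambda(z)v|^2\big)
\ge0$ for a small fixed $\eta$.
\end{proof}

\begin{lemma}\label{limits}
Let $f_j\colon U_j\to V_j$ be biholomorphisms between open subsets of
$\Omega_j$, and suppose that each compact subset of $\Omega_0$ lies in
$U_j\cap V_j$ for large $j$. Then a subsequence of $\{f_j\}$ converges either
to an element of $G_0$ or to a constant in $\partial\Omega_0$.
\end{lemma}

\begin{proof}
By Montel's theorem we may assume that $f_j\to f$ and $f_j^{-1}\to g$, where
$f,g\colon\Omega_0\to\overline\Omega_0$. The function $\lim u_j\circ f_j\le0$
is plurisubharmonic and vanishes exactly on $f^{-1}(\partial\Omega_0)$. By the
maximum principle, $f$ maps either into $\partial\Omega_0$ or into $\Omega_0$.
The same holds for $g$. If $f$ maps into $\partial\Omega_0$, it is constant,
as a boundary of finite type contains no nonconstant holomorphic curve.
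Otherwise $g\circ f=\id$, so $g$ also maps into $\Omega_0$, and
$f\circ g=\id$.
\end{proof}

The next two lemmas describe the image of a compact set under an automorphism.
Its points lie at roughly the same depth, and its diameter is at most a small
power of that depth.

\begin{lemma}\label{depth}
Let $\varphi_j\in G_j$ and $s_j=r_j\circ\varphi_j$. For each compact
$K\subset\Omega_0$, each real partial derivative $D^\beta$ of order
$|\beta|\ge0$, and each $\theta\in(0,1)$,
$$
|D^\beta s_j(a)|\lesssim|s_j(b)|^\theta\qquad(a,b\in K).
$$
\end{lemma}

\begin{proof}
Choose $\rho>0$ so that the closed $\rho$-neighborhood $K'$ of $K$ lies in
$\Omega_0$, and put $\mu=|s_j(b)|$. For positive superharmonic functions $w$
on a fixed connected neighborhood of $K'$, the mean value inequality, applied
along chains of balls, gives $\int_{K'}w\lesssim w(b)$. Taking
$w=-u_j\circ\varphi_j$, we obtain
$$
\int_{K'}|s_j|^\eta\lesssim\mu^\eta .
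$$
Fix $N>|\beta|$. By Cauchy's estimates the $s_j$ are bounded in $\cC^N(K')$.
So the Taylor polynomial $P$ of $x\mapsto s_j(a+x)$ of degree $N-1$ satisfies
$$
\Big(\int_{|x|<1}|P(tx)|^\eta\,dx\Big)^{1/\eta}\lesssim
t^{-2n/\eta}\mu+t^N\qquad(0<t\le\rho).
$$
By homogeneity and compactness in the finite dimensional space of polynomials
of degree less than $N$, the left side bounds the coefficients of
$x\mapsto P(tx)$ up to a constant. In particular it bounds
$t^{|\beta|}|D^\beta s_j(a)|$. As $\mu$ is bounded, we may take
$t=c\mu^{1/N}$ with a small fixed $c>0$. This gives
$$
|D^\beta s_j(a)|\lesssim\mu^{1-(|\beta|+2n/\eta)/N},
$$
and the exponent exceeds $\theta$ if $N$ is large.
\end{proof}

\begin{lemma}\label{small}
Suppose that $\varphi_j\in G_j$ converge to a constant $q\in\partial\Omega_0$.
Let $p\in\Omega_0$ and $\epsilon_j=|r_j(\varphi_j(p))|$. Then there is
$\alpha\in(0,\frac12)$ such that
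$|\varphi_j-\varphi_j(p)|\lesssim\epsilon_j^\alpha$ on each compact subset of
$\Omega_0$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge\Delta(q)$ and let $\alpha=1/(5k)$. It suffices to show
that, on each compact $K\subset\Omega_0$, the entries of the Jacobian matrix
of $\varphi_j$ have modulus at most $\epsilon_j^\alpha$ for large $j$. Suppose
instead that, along a subsequence, the largest entry at some $a_j\in K$
exceeds this bound. We may assume that it always lies in the same row, say the
last. Thus, for a coordinate vector $e_j$, the last component $y_j(\xi)$ of
the curve $\varphi_j(a_j+\xi e_j)$ has $|y_j'(0)|>\epsilon_j^\alpha$. In the
local parameter $\zeta=y_j(\xi)-y_j(0)$ this curve becomes
$$
\Gamma_j(\zeta)=\big(h_j(\zeta),\,y_j(0)+\zeta\big),\qquad\Gamma_j(0)\to q.
$$
Put $R_j=r_j\circ\Gamma_j$. We have $\partial_\zeta=(1/y_j')\partial_\xi$, and
the derivatives of $y_j$ at $0$ of each order are bounded. Hence a derivative
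of $R_j$ at $0$ of order at most $k$ is a combination of derivatives of $s_j$
at $a_j$ with coefficients $O(|y_j'(0)|^{-2k})$. Lemma \ref{depth} with
$\theta=\frac12$ gives
\begin{equation}\label{jet}
|D^\beta R_j(0)|\lesssim\epsilon_j^{1/2-2k\alpha}=\epsilon_j^{1/10}\to0
\qquad(|\beta|\le k).
\end{equation}

Now we use $n=2$, with coordinates $(z,w)$. Since we chose the largest entry,
$|h_j'(0)|\le1$. So $\partial_\zeta R_j(0)\to0$ implies
$|\partial_wr_0(q)|\le|\partial_zr_0(q)|$, and therefore
$\partial_zr_0(q)\ne0$. By the chain rule,
$$
\partial_\zeta^\ell R_j(0)-\partial_zr_j(\Gamma_j(0))\,h_j^{(\ell)}(0)
$$
is a polynomial in $h_j'(0),\dots,h_j^{(\ell-1)}(0)$ with bounded
coefficients. By induction, $h_j^{(\ell)}(0)$ is bounded for $\ell\le k$. Along
a subsequence, then, the Taylor polynomials of degree $k$ of the $\Gamma_j$
converge to a curve $\Gamma$ with $\Gamma(0)=q$ and $\Gamma'(0)\ne0$. By
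\eqref{jet}, $\ord(r_0\circ\Gamma)>k\ge\Delta(q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Suppose that $p$ is not stably-interior. By Lemma \ref{limits}, after passing
to a subsequence, there are $\varphi_j\in G_j$ converging to a constant
$q\in\partial\Omega_0$. Put $q_j=\varphi_j(p)$ and $\epsilon_j=|r_j(q_j)|$, so
that $\epsilon_j\to0$. By Lemmas \ref{depth} and \ref{small}, for each compact
$K\subset\Omega_0$,
\begin{equation}\label{shape}
\epsilon_j^{1+\alpha/3}\lesssim|r_j(x)|\lesssim\epsilon_j^{1-\alpha/3},
\qquad|x-q_j|\lesssim\epsilon_j^\alpha\qquad(x\in\varphi_j(K)).
\end{equation}

Let $\nu_j$ be the multiple of the gradient of $r_j$ at $q_j$ for which
$\partial r_j(q_j)\nu_j=-1$. These vectors are bounded. Set
$\tau_j=\epsilon_j^{1-\alpha/2}$. For $x\in\varphi_j(K)$ and
$|\zeta|\le\tau_j$, Taylor's formula gives
\begin{equation}\label{taylor}
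\begin{split}
r_j(x+\zeta\nu_j)&=r_j(x)-2\re\zeta+O\big(|\zeta|\,|x-q_j|+|\zeta|^2\big)\\
&=r_j(x)-2\re\zeta+O\big(\epsilon_j^{1+\alpha/2}\big).
\end{split}
\end{equation}
By \eqref{shape}, the error is smaller than $|r_j(x)|$ for large $j$. Hence
$$
T_j^\zeta(z)=\varphi_j^{-1}\big(\varphi_j(z)+\zeta\nu_j\big)
$$
is defined on $K$ for all $\zeta$ in the half-disc $|\zeta|\le\tau_j$,
$\re\zeta\ge0$. The inverse of $T_j^{it}$ is $T_j^{-it}$, so Lemma
\ref{limits} applies to any sequence $T_j^{it_j}$ with
$t_j\in[-\tau_j,\tau_j]$.

Since $G_0$ is compact, the orbit $G_0\,p$ has a compact neighborhood $L$ in
$\Omega_0$. We claim that, for large $j$,
$$
T_j^{it}(p)\in L\qquad(-\tau_j\le t\le\tau_j).
$$
If not, then since $T_j^0(p)=p$, there are $t_j\in[-\tau_j,\tau_j]$ with
$T_j^{it_j}(p)\in\partial L$ for infinitely many $j$. Lemma \ref{limits} then
yields an element of $G_0$ taking $p$ to $\partial L$, which is impossible.

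Thus the negative subharmonic function
$\zeta\mapsto u_j\big(T_j^{\tau_j\zeta}(p)\big)$ on the half-disc
$|\zeta|\le1$, $\re\zeta\ge0$ is at most $-c$ on the diameter, with $c>0$
independent of $j$. By the maximum principle its value at $\frac12$ is at most
$-c\omega$, where $\omega>0$ is the harmonic measure of the diameter at
$\frac12$. So the points $z_j=T_j^{\tau_j/2}(p)$ stay in a compact subset of
$\Omega_0$. Now \eqref{taylor} at $x=q_j$, and \eqref{shape} for this compact
set, give
$$
\epsilon_j^{1-\alpha/2}=\tau_j\le\big|r_j(q_j+\tfrac12\tau_j\nu_j)\big|
=|r_j(\varphi_j(z_j))|\lesssim\epsilon_j^{1-\alpha/3}.
$$
This contradicts $\epsilon_j\to0$.
\end{proof}

To pass to the groups, realize the compact Lie group $G_0$ as a closed group of
unitary matrices, with the operator norm. For a map $f$ from a group to $G_0$,
put $d(f)=\sup_{x,y}\|f(xy)-f(x)f(y)\|$.

\begin{lemma}\label{almost}
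There are $d_0,C>0$, depending only on $G_0$, such that every continuous map
$f$ from a compact group $H$ to $G_0$ with $d(f)\le d_0$ is uniformly within
$Cd(f)$ of a continuous homomorphism $H\to G_0$.
\end{lemma}

\begin{proof}
Put $d=d(f)$ and $c(x,y)=f(xy)f(y)^{-1}$, and let $m(x)=\int_Hc(x,y)\,dy$ be
the Haar average. Both $c(x,y)$ and $m(x)$ are within $d$ of $f(x)$. From
$c(xx',y)=c(x,x'y)\,c(x',y)$ we get
$$
m(xx')-m(x)m(x')=\int_H\big(c(x,x'y)-m(x)\big)\big(c(x',y)-m(x')\big)\,dy,
$$
which has norm at most $4d^2$. The points $c(x,y)\in G_0$ lie within $O(d^2)$
of the affine tangent space to $G_0$ at $f(x)$. So does their average $m(x)$,
which is therefore within $O(d^2)$ of $G_0$. For small $d$, projecting $m$ to
$G_0$ in a tubular neighborhood gives a continuous map $f_1\colon H\to G_0$
with $\sup\|f_1-f\|=O(d)$ and $d(f_1)=O(d^2)$. All constants depend only on
$G_0$, so $d(f_1)\le d/2$ if $d_0$ is small. The iterates of this construction
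converge uniformly to the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\in\Omega_0$. By Theorem \ref{stable} and the properness of the action,
$G_j$ is compact for large $j$. By Theorem \ref{stable} and Lemma
\ref{limits},
\begin{itemize}
\item[($*$)] any sequence $\varphi_j\in G_j$, given for infinitely many $j$,
has a subsequence converging to an element of $G_0$.
\end{itemize}
Let $J(\varphi)=(\varphi(p),d\varphi(p))\in\CC^{n+n^2}$. On $G_0$ this is an
orbit map of the free smooth action on frames, so it embeds $G_0$ as a compact
submanifold. Let $\pi$ be the projection of a tubular neighborhood of $J(G_0)$
onto $J(G_0)\cong G_0$. By ($*$), this neighborhood contains $J(G_j)$ for
large $j$. We obtain continuous maps $f_j=\pi\circ J\colon G_j\to G_0$ such
that $f_j(\varphi_j)\to\varphi$ whenever $\varphi_j\to\varphi\in G_0$.

Such limits respect composition, so ($*$) implies $d(f_j)\to0$. Lemma
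\ref{almost} now provides continuous homomorphisms $\psi_j\colon G_j\to G_0$
with $\sup\|\psi_j-f_j\|\to0$. Being continuous, they are Lie group
homomorphisms.

It remains to show that the compact group $H_j=\ker\psi_j$ is trivial. If
$\varphi_j\in H_j$ and $\varphi_j\to\varphi\in G_0$ along a subsequence, then
$\varphi=\lim f_j(\varphi_j)=\id$. By ($*$), it follows that
$\sup_{\varphi\in H_j}|\varphi-\id|\to0$ uniformly on compact sets. So the
averages $M_j=\int_{H_j}\varphi\,d\varphi$ converge to $\id$ as well. Fix
balls $B'\Subset B\Subset\Omega_0$. For large $j$, the map $M_j$ is injective
on $B$, and every $\varphi\in H_j$ maps $B'$ into $B$. Since
$M_j\circ\varphi=M_j$, we conclude that $\varphi=\id$ on $B'$, and hence on
$\Omega_j$.
\end{proof}

\begin{remark}\label{dimension}
The dimension mattered only in the last paragraph of the proof of Lemma
\ref{small}, where \eqref{jet} was shown to be impossible. The rest of that
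proof works in any dimension and for any positive integer $k$.
\end{remark}

\section{The case of finite-type domains in higher dimensions}

\begin{theorem}
Theorem \ref{main} holds with $\CC^n$ in place of $\CC^2$, for every $n\ge2$.
\end{theorem}

Here we quote one more result, which plays the same role in \cite{Edigarian}.
Let $\cI$ be a proper ideal of finite codimension in the ring $\cO$ of
holomorphic germs at $0\in\CC^n$. D'Angelo's inequality
\cite[Theorem 2.7]{DAngelo} states that
\begin{equation}\label{colength}
(\dim\cO/\cI)^{1/n}\le\sup_\gamma\,\min_{f\in\cI}
\frac{\ord(f\circ\gamma)}{\ord\gamma},
\end{equation}
where $\gamma\colon(\CC,0)\to(\CC^n,0)$ runs over the nonconstant holomorphic
germs. The argument below is a variant of his proof that finite type is an
open condition.

\begin{proof}
In the proof of Lemma \ref{small}, choose an integer $m>\Delta(q)^n$ and take
$k=2m$. By Remark \ref{dimension}, we need only derive a contradiction from
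\eqref{jet}.

Let $\cA=\cO/\mathfrak m^m$, where $\mathfrak m$ is the maximal ideal.
Composition with $\Gamma_j-\Gamma_j(0)$ defines a homomorphism
$\sigma_j\colon\cA\to\CC[\zeta]/(\zeta^m)$ with $\sigma_j(z_n)=\zeta$. Its
kernel $I_j$ is an ideal of codimension $m$. Along a subsequence, the $I_j$
converge in the Grassmannian of $\cA$ to an ideal $I$ of codimension $m$.

Let $P_j\in\cA\otimes\overline\cA$ be the class of the Taylor series of $r_j$
at $\Gamma_j(0)$. Then $P_j\to P_0$, the class of the Taylor series of $r_0$
at $q$. The polynomial $Q_j=(\sigma_j\otimes\overline\sigma_j)P_j$ is the
Taylor series of $R_j$ modulo $\zeta^m$ and $\bar\zeta^m$, so $Q_j\to0$ by
\eqref{jet}. Moreover,
$$
P_j-Q_j(z_n,\bar z_n)\in\ker(\sigma_j\otimes\overline\sigma_j)
=I_j\otimes\overline\cA+\cA\otimes\overline{I_j}.
$$
For a fixed inner product on $\cA$, this subspace is the orthogonal complement
of $I_j^\perp\otimes\overline{I_j^\perp}$, so it depends continuously on
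$I_j$. Therefore $P_0\in I\otimes\overline\cA+\cA\otimes\overline I$.

Let $\cI\subset\cO$ be the preimage of $I$. We have shown that $r_0(q+z)$ is,
up to $O(|z|^m)$, a finite sum of terms $f\bar g$ and $g\bar f$ with
$f\in\cI$ and $g\in\cO$. Since $\dim\cO/\cI=m>\Delta(q)^n$, inequality
\eqref{colength} gives a curve $\gamma$ with
$\ord(f\circ\gamma)>\Delta(q)\ord\gamma$ for all $f\in\cI$. As also
$m>\Delta(q)$, it follows that $\ord r_0(q+\gamma)>\Delta(q)\ord\gamma$. This
contradicts the definition of $\Delta(q)$.
\end{proof}

\end{document}
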